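\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\numberwithin{equation}{section}

\newcommand{\gs}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}

\title{\bf The Erd\H{o}s--S\'os forbidden intersection problem\\ for vector spaces}
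\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a family of $k$-subspaces of $\mathbb F_q^n$ $\ell$-avoiding if no two of its members meet in dimension exactly $\ell$. We prove that for $k\geq 2\ell+2$ and $n\geq 36k^2/(k-2\ell-1)$, every largest $\ell$-avoiding family consists of all $k$-subspaces through a fixed $(\ell+1)$-subspace. This is the vector space analogue of the Frankl--F\"uredi theorem. The condition on $k$ is best possible, and the condition on $n$ is best possible up to an absolute constant factor for all $k$, $\ell$ and $q$.
\end{abstract}

\section{Introduction}

By the Erd\H{o}s--Ko--Rado theorem \cite{EKR}, if $n$ is large and any two members of a family of $k$-subsets of an $n$-set share more than $\ell$ elements, then the family has size at most $\binom{n-\ell-1}{k-\ell-1}$. The Erd\H{o}s--S\'os problem \cite{Erdos} asks what happens when only the single intersection size $\ell$ is forbidden. Frankl \cite{Frankl77} treated $\ell=1$, and Frankl and F\"uredi proved the general result.

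\begin{Theorem}[\cite{FF85}]\label{sets}
Let $k\geq 2\ell+2$, and let $n$ be sufficiently large in terms of $k$. If no two members of a family of $k$-subsets of an $n$-set have exactly $\ell$ common elements, then the family has size at most $\binom{n-\ell-1}{k-\ell-1}$.
\end{Theorem}

Much later work concerns the range of $n$. See Keller and Lifshitz \cite{KL}, Ellis, Keller and Lifshitz \cite{EKeL}, and Kupavskii and Zakharov \cite{KZ}, who all take $k$ much larger than $\ell$.

Let $V$ be an $n$-dimensional vector space over $\mathbb F_q$. We denote the set of its $k$-subspaces by $\gs Vk$ and their number by $\gs nk$. A family $\cF$ of subspaces is \emph{$t$-intersecting} if $\dim(F\cap G)\geq t$ for all $F,G\in\cF$. It is \emph{$\ell$-avoiding} if $\dim(F\cap G)\neq\ell$ for all $F,G\in\cF$, distinct or not. The basic example of an $\ell$-avoiding family is the \emph{star}
\[
\left\{F\in\gs Vk: T\subseteq F\right\},\qquad T\in\gs V{\ell+1}.
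\]

The $t$-intersecting families of subspaces are well understood. Their maximum size was found by Hsieh \cite{Hsieh} and by Frankl and Wilson \cite{FW86}. Ihringer and Kupavskii \cite{IK} described the structure of the large ones. Completing work of Cao, Lv, Wang and Zhou \cite{CLWZ} and others, Liu, Lv, Wang and Wen \cite{LLWW} determined the largest ones without a common $t$-subspace.

Less is known about $\ell$-avoiding families for $\ell\geq1$. For $k\geq2\ell+1$, the modular intersection theorem of Frankl and Graham \cite{FG} gives the bound $\gs n{k-\ell-1}$. This exceeds the size of a star by a factor of at least $q^{(\ell+1)(k-\ell-1)}$. The related problem for $\mathrm{GL}(k,q)$ was solved by Ellis, Kindler and Lifshitz \cite{EKiL} for $k$ sufficiently large in terms of $\ell$. Kelman, Lindzey and Sheinfeld \cite{KLS} extended this to $k\geq C\ell$ for an absolute constant $C$, using hypercontractivity in matrix spaces. To our knowledge, the analogue of Theorem \ref{sets} for subspaces has remained open. We prove it with an explicit bound on $n$.

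\begin{Theorem}\label{main}
Let $\ell\geq1$, $k\geq2\ell+2$ and $n\geq 36k^2/(k-2\ell-1)$, and let $V$ be an $n$-dimensional vector space over a finite field. If $\cF\subseteq\gs Vk$ is $\ell$-avoiding, then
\begin{equation}\label{bound}
|\cF|\leq\gs{n-\ell-1}{k-\ell-1},
\end{equation}
with equality if and only if $\cF$ is a star.
\end{Theorem}

In particular, a bound on $n$ that is linear in $k$ suffices as soon as $k/\ell$ is bounded away from $2$. Neither hypothesis can be weakened substantially.

\begin{Theorem}\label{sharp}
Fix $q$ and $k>\ell\geq1$. The following hold.
\begin{itemize}
\item[\normalfont(i)] Let $k\geq2\ell+2$, and let $n_0$ be the least integer such that \eqref{bound} holds for all $n\geq n_0$ and all $\ell$-avoiding families. Then
\[
\frac{k^2}{6(k-2\ell-1)}\leq n_0\leq\left\lceil\frac{36k^2}{k-2\ell-1}\right\rceil .
\]
\item[\normalfont(ii)] Let $k\leq2\ell+1$. As $n\to\infty$, the maximum size of an $\ell$-avoiding family in $\gs Vk$ is
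\[
(1-o(1))\gs n\ell\gs{2k-\ell-1}{k}\Big/\gs{2k-\ell-1}{\ell}.
\]
In particular, \eqref{bound} fails for all large $n$.
\end{itemize}
\end{Theorem}

Part (ii) is a direct adaptation of an argument of Frankl \cite{Frankl83} for sets, and is included to complete the picture. We do not determine the exact value of $n_0$.

Section \ref{s2} adapts $t$-covers and the peeling procedure to $\ell$-avoiding families. Theorems \ref{main} and \ref{sharp} are proved in Sections \ref{s3} and \ref{s4}. Some standard estimates are deferred to Appendix \ref{app}.

\section{Kernels, $t$-covers and peeling procedure}\label{s2}

Our starting point is the combination of $t$-covers and peeling used in \cite{LLWW}. Peeling is due to Kupavskii and Zakharov \cite{KZ}. It was carried over to vector spaces in \cite{IK}, and joined with $t$-covers by Wen and Lv \cite{WL}. One replaces the members of a family by smaller subspaces that preserve the intersection condition, and sorts these into layers by dimension. A subspace that cannot be used has a witness, and the witness bounds the number of its extensions.

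We apply this idea twice. Applied to the $\ell$-avoiding condition, it produces a layer that is highly connected in the Grassmann graph. The components of that layer are $(\ell+1)$-intersecting, and a second application finds small covers for them.

Throughout, $t=\ell+1$, and a \emph{point} is a $1$-subspace. For a family $\cA$ and a subspace $D$, let $\cA[D]=\{A\in\cA:D\subseteq A\}$. The \emph{shadow} $\partial_i\cA$ is the set of $i$-subspaces lying in a member of $\cA$. The \emph{density} of $\cA\subseteq\gs Vi$ is $\mu(\cA)=|\cA|/\gs ni$. We need the following consequence of the main theorem of \cite{LLWW}.

\begin{Theorem}[\cite{LLWW}]\label{nontrivial}
Let $b\geq t+1$ and $a\geq 2b+1$. A $t$-intersecting family of $b$-subspaces of $\mathbb F_q^a$ with no common $t$-subspace has at most $\gs{b+1}1\gs{a-t-1}{b-t-1}$ members.
\end{Theorem}

Indeed, a largest such family is of one of two types. The first consists of the $b$-subspaces containing a hyperplane of a fixed $(t+2)$-subspace. The second consists of the $b$-subspaces containing one of $\gs{b-t+1}1$ given $(t+1)$-subspaces, together with $\gs{b+1}1-\gs{b-t+1}1$ further members. For the large values of $a$ used below, the result is already in \cite{CLWZ}.

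The next lemma rests on the congruence method of Frankl and Wilson \cite{FW81} and Frankl and Graham \cite{FG}. Part (i) is the shadow form of the Frankl--Graham bound; compare \cite{Frankl83,FF84}. Part (ii) plays the role that the Frankl--Katona lemma has in \cite{FF85}.

\begin{Lemma}\label{cong}
Let $b>\ell\geq0$ and $r=\max\{\ell,b-\ell-1\}$. The following hold.
\begin{itemize}
\item[\normalfont(i)] If $\cB\subseteq\gs Vb$ is $\ell$-avoiding, then $|\cB|\leq|\partial_r\cB|$.
\item[\normalfont(ii)] Let $\cJ$ be a family of subspaces of a $b$-space $I$. Suppose that $\cJ$ contains $I$, is closed under intersection, and has no member of dimension $\ell$. Then some $r$-subspace of $I$ lies in no member of $\cJ\setminus\{I\}$.
\end{itemize}
\end{Lemma}

\begin{proof}
First let $b\geq2\ell+1$, so that $r=b-\ell-1\geq\ell$. Set
\[
P(j)=\prod_{i=1}^r\frac{q^{j-\ell-i}-1}{q^i-1}.
\]
This is a polynomial of degree $r$ in $q^j$, so $P(j)=\sum_{i=0}^rc_i\gs ji$ for some rational numbers $c_i$. We have $P(b)=1$, and $P(j)=0$ for $\ell<j<b$. For $j=\ell-c$ with $1\leq c\leq\ell$, the number $P(j)$ equals $\gs{r+c}r$ up to a sign and a power of $q$.

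As $1\leq c\leq r$, the cyclotomic polynomial $\Phi_{r+1}(z)$ divides $\prod_{i=1}^r(z^{c+i}-1)$. It is coprime to $\prod_{i=1}^r(z^i-1)$. Hence $\gs{r+c}r$ is divisible by $\Phi_{r+1}(q)$, which is greater than $1$ and coprime to $q$. So there is a prime $p\nmid q$, arbitrary if $\ell=0$, such that in $\mathbb Z[1/q]$,
\begin{equation}\label{modp}
P(j)\equiv0\pmod p\qquad\text{for }0\leq j<b,\ j\neq\ell .
\end{equation}

(i) By \eqref{modp}, the matrix $(P(\dim(B\cap B')))_{B,B'\in\cB}$ is the identity modulo $p$, so it has rank $|\cB|$ over $\mathbb Q$. It equals $\sum_ic_iW_i^{\top}W_i$, where $W_i$ is the inclusion matrix with rows indexed by $\partial_i\cB$ and columns by $\cB$. For $i\leq r$, the row of $W_i$ indexed by $A$ is a multiple of the sum of the rows of $W_r$ indexed by subspaces containing $A$. Thus the rank is at most $|\partial_r\cB|$.

(ii) Let $\lambda(J)$ be the value at $(J,I)$ of the M\"obius function of the lattice $\cJ$. Then $\sum_J\lambda(J)\gs{\dim J}i$ counts the $i$-subspaces of $I$ that lie in no member of $\cJ\setminus\{I\}$. If the assertion fails, then this number is $0$ for all $i\leq r$, and so $\sum_J\lambda(J)P(\dim J)=0$. But this sum is $1$ modulo $p$ by \eqref{modp}.

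Now let $b\leq2\ell+1$ and $a=2\ell+1-b$. Then $0\leq a\leq\ell$ and $b-a=2(\ell-a)+1$. So the case already proved applies in the quotient by any $a$-subspace $A$, with $\ell-a$ in place of $\ell$. Applying it to $\{J/A:J\in\cJ[A]\}$ for some $A\subseteq I$ gives (ii). For (i), it gives $|\cB[A]|\leq|(\partial_\ell\cB)[A]|$. Summing over $A$, we obtain
\begin{equation}\label{small}
|\cB|\gs ba\leq|\partial_\ell\cB|\gs\ell a,
\end{equation}
and (i) follows.
\end{proof}

From here to the end of Section \ref{s3}, let $n,k,\ell$ and $\cF$ be as in Theorem \ref{main}. Write
\[
s=k-t,\qquad \delta=s-\ell=k-2\ell-1,\qquad \eps=\frac{k^2}n,\qquad M=\gs{n-t}s .
\]
Then $k\geq4$, $\eps\leq\delta/36$ and $n\geq36k$. The bounds in Lemma \ref{est} (i) will be used without comment.

Fix an inclusion-maximal $\ell$-avoiding family $\cS\supseteq\cF$ of subspaces of dimension at most $k$, and call its members \emph{kernels}. Every subspace of dimension less than $\ell$ is a kernel, and no $\ell$-subspace is. A \emph{maximal kernel of} $B$ is a maximal element among the kernels properly contained in $B$. A subspace $D$ \emph{generates} a kernel $B$ if $B$ is a minimal member of $\cS[D]$. Equivalently, $D$ lies in $B$ but in no maximal kernel of $B$.

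For a family $\cA$ of subspaces of dimension at most $k$, let
\[
\cT(\cA)=\{J\leqslant V:\dim J\leq k,\ \dim(J\cap A)\geq t\text{ for all }A\in\cA\}
\]
be its set of \emph{$t$-covers}. The following lemma is modelled on \cite[Proposition 2.1]{LLWW}.

\begin{Lemma}\label{branch}
Let $\cK=\cS$ or $\cK=\cT(\cA)$, and let $D$ be a subspace of $V$. The following hold.
\begin{itemize}
\item[\normalfont(i)] If $D\notin\cK$, then there are at most $q^k$ subspaces $D'\supseteq D$ of dimension $\dim D+1$ such that every member of $\cK[D]$ contains one of them.
\item[\normalfont(ii)] For $i\geq0$, at most $q^{ki}$ minimal members of $\cK[D]$ have dimension $\dim D+i$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) We may assume $\cK[D]\neq\emptyset$. If $\cK=\cT(\cA)$, choose $G\in\cA$ with $\dim(D\cap G)<t$. If $\cK=\cS$, choose $G\in\cS$ with $\dim(D\cap G)=\ell$. Such a $G$ exists by the maximality of $\cS$ when $\dim D\neq\ell$, and any $G\in\cS[D]$ will do when $\dim D=\ell$. In both cases, each $K\in\cK[D]$ satisfies $K\cap G\supsetneq D\cap G$. So $K$ contains $D+X$ for a point $X$ of $G$ outside $D$.

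(ii) If $D\in\cK$, then $D$ is the only minimal member. Otherwise each minimal member of $\cK[D]$ is a minimal member of some $\cK[D']$, and we use induction on $i$.
\end{proof}

Two $b$-subspaces are \emph{adjacent} if they meet in dimension $b-1$. A non-empty family of $b$-subspaces is \emph{connected} if it is connected under this relation.

\begin{Lemma}\label{conn}
Let $\cC$ and $\cC'$ be connected families of kernels, and let $B\in\cC$ and $B'\in\cC'$. The following hold.
\begin{itemize}
\item[\normalfont(i)] If $G$ is a kernel with $\dim(G\cap B)\geq\ell$, then $G\in\cT(\cC)$.
\item[\normalfont(ii)] If $\dim(B\cap B')\geq\ell$, then $\dim(J\cap J')\geq t$ for all $J\in\cT(\cT(\cC))$ and $J'\in\cT(\cT(\cC'))$.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) Along a path in $\cC$, the dimension of the intersection with $G$ changes by at most one at each step, and it never equals $\ell$.

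(ii) By (i), $B'$ meets every member of $\cC$ in dimension at least $t$. Applying (i) to $\cC'$ then gives $\cC\subseteq\cT(\cC')$, that is, $\cC'\subseteq\cT(\cC)$. Hence $J\in\cT(\cC')$, and so $\dim(J\cap J')\geq t$.
\end{proof}

Our version of the peeling procedure is as follows.

\begin{algorithm}\label{peel}
The input is a non-empty family $\cG\subseteq\cF$. For $0\leq i\leq s$, let the \emph{layer} $\cX_i$ consist of the $(k-i)$-dimensional kernels that lie in a member of $\cG$. Thus $\cX_0=\cG$.
\begin{itemize}
\item[(a)] Choose $N\in\{0,1,\ldots,\delta\}$ maximizing $q^{3nN/4}|\cX_N|$. Set $r=s-N-\lfloor3\eps\rfloor-1$ and $\cB=\cX_N$.
\item[(b)] Delete from $\cB$ all members generated by an $r$-subspace.
\item[(c)] Delete all members having a maximal kernel of dimension at least $t$ and codimension at least $2$.
\item[(d)] While some member of $\cX_{N+1}$ lies in at least one and at most $q^{n/2}$ members of $\cB$, delete these members of $\cB$.
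\end{itemize}
Output $N$, $r$ and $\cB$.
\end{algorithm}

\begin{Lemma}\label{output}
Suppose that $\delta\geq2$ and $|\cG|\geq q^{\delta n-k^2}|\partial_\ell\cG|>0$. The following hold.
\begin{itemize}
\item[\normalfont(i)] $N\leq4\eps$ and $r\geq\ell$.
\item[\normalfont(ii)] $\cB$ is non-empty.
\item[\normalfont(iii)] If $B\in\cB$ and $H\subseteq B$ has dimension at most $r$, then $H$ lies in a hyperplane of $B$ that is contained in more than $q^{n/2}$ members of $\cB$.
\end{itemize}
\end{Lemma}

\begin{proof}
Put $L=|\partial_\ell\cG|$. For $j\geq\ell$ we have $|\partial_j\cG|\leq Lq^{(j-\ell)n}$. So Lemma \ref{cong} (i) gives
\begin{equation}\label{layers}
|\cX_i|\leq Lq^{n\max\{0,\,\delta-i\}}\qquad(0\leq i\leq s).
\end{equation}

(i) By the choice of $N$,
\begin{equation}\label{lower}
|\cX_N|\geq Lq^{\delta n-k^2-3nN/4}\geq Lq^{(\delta-N)n-k^2}.
\end{equation}
Comparing the first inequality with \eqref{layers} yields $N\leq4\eps$. Hence the integer $N+\lfloor3\eps\rfloor$ is less than $\delta$. This gives $r\geq\ell$ and also $N+1\leq\delta$.

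(ii) We have $r-\ell<\delta-N-3\eps$. By Lemma \ref{branch} (ii) and \eqref{lower}, the number of members deleted in step (b) is at most
\[
q^{k^2}|\partial_r\cG|\leq Lq^{(\delta-N)n-2k^2}\leq q^{-k^2}|\cX_N|.
\]

Suppose that $B\in\cX_N$ has a maximal kernel $B'\in\cX_{N+j}$ with $j\geq2$. Then $B$ is generated by $B'+X$ for any point $X$ of $B$ outside $B'$. So there are at most $q^{n+kj}|\cX_{N+j}|$ such $B$. If $N+j\leq\delta$, then by the choice of $N$ this is at most
\[
q^{n+kj-3nj/4}|\cX_N|\leq q^{-n/2+2k}|\cX_N|\leq q^{-16k}|\cX_N|.
\]
If $N+j>\delta$, we use \eqref{layers} and \eqref{lower}. Since $(\delta-1)n\geq\delta n/2\geq18k^2$ and $Nn\leq4k^2$, the number is at most
\[
Lq^{n+k^2}\leq q^{-(\delta-1)n+Nn+2k^2}|\cX_N|\leq q^{-12k^2}|\cX_N|.
\]
Thus step (c) deletes at most $kq^{-16k}|\cX_N|$ members.

Step (d) deletes at most $q^{n/2}|\cX_{N+1}|\leq q^{-n/4}|\cX_N|$ members. The three bounds add up to less than $|\cX_N|$.

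(iii) We may assume $\dim H=r$. By step (b), $H$ lies in a maximal kernel $B'$ of $B$. As $r\geq\ell$ and no kernel has dimension $\ell$, we have $\dim B'\geq t$. By step (c), $B'$ is a hyperplane of $B$, and step (d) gives the claim.
\end{proof}

Set $e=\lfloor12\eps\rfloor$, and note that $3e\leq\delta$. An \emph{anchor} of $F\in\cF$ is a triple $(B,\cC,J)$, where $\cC$ is a connected family of kernels, $B\in\cC$, $J\in\cT(\cT(\cC))$, and
\[
J\subseteq B\subseteq F,\qquad \dim B\geq k-e,\qquad \dim J\leq t+e .
\]

\begin{Lemma}\label{anchor}
Under the hypotheses of Lemma \ref{output}, some member of $\cG$ has an anchor.
\end{Lemma}

\begin{proof}
Let $\cC$ be a connected component of $\cB$. Its members have dimension $b=k-N\geq k-e$. For $0\leq j\leq r+1$, let $m_j$ be the minimum of $|\cC[H]|$ over $H\in\partial_j\cC$.

Let $j\leq r$ and $H\in\partial_j\cC$. By Lemma \ref{output} (iii), some $(b-1)$-subspace $B'\supseteq H$ lies in more than $q^{n/2}$ members of $\cC$. Choosing a point outside $B'$ in each of them and adding it to $H$, we get more than $q^{n/2}$ distinct members of $\partial_{j+1}\cC$ through $H$. A member of $\cC[H]$ contains at most $q^k$ of these. Therefore
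\[
m_j\geq q^{n/2-k}m_{j+1}\geq q^{n/3}m_{j+1}.
\]
Put $h=r-\lfloor9\eps\rfloor$, so that $h\geq s-1-16\eps\geq0$. Then $m_h\geq q^{(\lfloor9\eps\rfloor+1)n/3}>q^{3k^2}$, and double counting gives
\[
|\partial_h\cC|\leq q^{-2k^2}|\cC|.
\]

The family $\cK=\cT(\cT(\cC))$ contains $\cC$. By Lemma \ref{branch} (ii) with $D=0$, it has at most $2q^{k^2}$ minimal members. Each $B\in\cC$ contains a minimal member $J$ of $\cK$, and if $\dim J\geq b-h$, then $B=J+H$ for some $H\in\partial_h\cC$. This accounts for at most $2q^{k^2}|\partial_h\cC|<|\cC|$ members. So some $B\in\cC$ contains a member $J$ of $\cK$ with
\[
\dim J\leq b-h-1=t+\lfloor3\eps\rfloor+\lfloor9\eps\rfloor\leq t+e.
\]
Then $(B,\cC,J)$ is an anchor of any member of $\cG$ containing $B$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

A \emph{core} of $F\in\cF$ is a $t$-subspace contained in every $G\in\cF$ with $\dim(F\cap G)\geq s-1$, and in particular in $F$. Following Frankl and F\"uredi \cite{FF85}, we say that $F$ \emph{owns} a subspace if $F$ is the only member of $\cF$ containing it.

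If $T$ is a core of $F$, then $F$ owns each of the $q^{ts}$ complements $S$ of $T$ in $F$. Indeed, a member containing $S$ also contains $T$.

The main step is the following proposition.

\begin{Proposition}\label{key}
The following hold.
\begin{itemize}
\item[\normalfont(i)] Every $\cR\subseteq\cF$ satisfies $|\cR|\leq1.02\,\mu(\partial_\ell\cR)M$.
\item[\normalfont(ii)] If $|\cF|\geq M$, then at least $0.99M$ members of $\cF$ have a core.
\end{itemize}
\end{Proposition}

We prepare its proof by treating the cases $k\geq2\ell+3$ and $k=2\ell+2$ separately. In both, fix $\cR\subseteq\cF$ and put $L=|\partial_\ell\cR|$ and $\beta=\mu(\partial_\ell\cR)$. By Lemma \ref{expand} and Lemma \ref{est} (ii),
\begin{equation}\label{beta}
\mu(\partial_j\cR)\leq\beta\quad(\ell\leq j\leq k),\qquad \beta M\geq Lq^{\delta n-sk}.
\end{equation}

\subsection{$k\geq2\ell+3$}

Here we turn anchors into cores by passing to quotients in which the family is $t$-intersecting.

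\begin{Lemma}\label{case1}
Suppose that $\delta\geq2$. Then at most $0.01\beta M$ members of $\cR$ have no core.
\end{Lemma}

\begin{proof}
By Lemma \ref{anchor} and \eqref{beta}, the number of members of $\cR$ with no anchor is at most
\[
Lq^{\delta n-k^2}\leq q^{-tk}\beta M\leq\beta M/256 .
\]
Let $\cG$ consist of the members of $\cR$ that have an anchor but no core. Fix an anchor $(B_F,\cC_F,J_F)$ for each $F\in\cG$. By Lemma \ref{conn}, for $F,F'\in\cG$ and $G\in\cF$ we have
\begin{align}
\dim(G\cap B_F)\geq\ell&\ \Longrightarrow\ \dim(G\cap J_F)\geq t,\label{imp1}\\
\dim(B_F\cap B_{F'})\geq\ell&\ \Longrightarrow\ \dim(J_F\cap J_{F'})\geq t.\label{imp2}
\end{align}
If $e=0$, then $B_F=F$, and \eqref{imp1} shows that $J_F$ is a core of $F$. So $\cG$ is empty in this case, and we may assume $e\geq1$.

Put $u=s-e$. For a $u$-subspace $H$, let
\[
\cG_H=\{F\in\cG[H]:J_F\cap H=0\}.
\]
Since $\dim J_F\leq k-u$, each $F\in\cG$ lies in at least $q^{u(k-u)}$ of these families. For $F,F'\in\cG_H$ we have $\dim(B_F\cap B_{F'})\geq u-2e\geq\ell$. So \eqref{imp2} gives $\dim(J_F\cap J_{F'})\geq t$, and $\{F/H:F\in\cG_H\}$ is a $t$-intersecting family of $(t+e)$-subspaces of $V/H$. We claim that
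\begin{equation}\label{link}
|\cG_H|\leq q^{2k}\gs{n-u-t-1}{e-1}.
\end{equation}

Suppose not. By Theorem \ref{nontrivial}, all members of $\cG_H$ contain a $(u+t)$-subspace $Y\supseteq H$. Fix $F\in\cG_H$, and let $G\in\cF$ be any member with $\dim(F\cap G)\geq s-1$. The space $(F+G)/Y$ has fewer than $q^{2k}$ points. As \eqref{link} fails, some $F'\in\cG_H$ satisfies $F'\cap(F+G)=Y$.

Now $Y$ has codimension $e$ in $F$, and $B_{F'}$ has codimension at most $e$ in $F'$. Hence
\[
\dim(G\cap B_{F'})\geq s-1-2e\geq s-3e\geq\ell .
\]
By \eqref{imp1}, $G\cap J_{F'}$ has dimension at least $t$, and we saw that the same is true of $J_F\cap J_{F'}$. Both subspaces lie in $Y$. On the other hand, $J_F\cap Y$ and $J_{F'}\cap Y$ meet $H$ trivially, so they have dimension at most $t$. It follows that
\[
J_F\cap Y=J_F\cap J_{F'}=J_{F'}\cap Y=G\cap J_{F'} .
\]
Thus the $t$-subspace $J_F\cap Y$ lies in every such $G$, and so it is a core of $F$. This contradiction proves \eqref{link}.

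Summing \eqref{link} over $H\in\partial_u\cR$ and using \eqref{beta}, we obtain
\[
|\cG|\leq q^{-u(k-u)}\cdot4\beta q^{u(n-u)}\cdot4q^{2k+(e-1)(n-k)}
=16\beta q^{(s-1)(n-k)+2k}\leq16q^{3k-n}\beta M .
\]
Since $1/256+16q^{3k-n}<0.01$, the lemma follows.
\end{proof}

\subsection{$k=2\ell+2$}

Now $\delta=1$, $s=t=\ell+1$ and $n\geq36k^2$. Lemma \ref{case1} is false in this case. For example, if $\ell$ is odd and $n$ is even, then the $(k/2)$-dimensional subspaces of $\mathbb F_{q^2}^{\,n/2}$ form an $\ell$-avoiding family of the same order of magnitude as a star, and its members have no core. We show that such members own more subspaces than members with a core.

Call $F\in\cF$ \emph{regular} if it satisfies the following conditions.
\begin{itemize}
\item[(R1)] No $\ell$-subspace generates $F$.
\item[(R2)] If $B$ is a maximal kernel of $F$ and $K\subseteq F$ is a kernel, then $B\cap K$ is a kernel.
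\item[(R3)] If an $s$-subspace $S$ generates $F$, then each hyperplane of $S$ lies in at most one maximal kernel of $F$.
\end{itemize}

\begin{Lemma}\label{irregular}
Suppose that $\delta=1$. Then at most $q^{-8k^2}\beta M$ members of $\cR$ are not regular.
\end{Lemma}

\begin{proof}
Let $\cP$ be the set of kernels of dimension between $t$ and $k-1$ that lie in a member of $\cR$. Since $k-1=2\ell+1$, Lemma \ref{cong} (i) gives $|\cP|\leq kL$. By Lemma \ref{branch} (ii), any subspace generates at most $q^{k^2}$ members of $\cF$. In particular, (R1) fails for at most $Lq^{k^2}$ members of $\cR$.

Suppose that (R2) fails for $F$, $B$ and $K$, and put $D=B\cap K$. Then $\dim D\geq\ell$, so $B\in\cP$. The kernel $K$ contains one of the at most $q^k$ subspaces $D'$ attached to $D$ by Lemma \ref{branch} (i). As $D'\not\subseteq B$, the subspace $B+D'$ generates $F$. Counting the choices for $B$, $D$, $D'$ and $F$, we see that (R2) fails for at most $kL\cdot q^{k^2}\cdot q^k\cdot q^{k^2}\leq Lq^{3k^2}$ members.

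Suppose that (R3) fails for $F$ and $S$. Then a hyperplane $U$ of $S$ lies in two maximal kernels $B_1,B_2\in\cP$ of $F$, and $B_1+B_2$ generates $F$. The subspaces $U\in\partial_\ell\cR$ with $|\cP[U]|\leq q^{n/3}$ therefore account for at most $Lq^{2n/3+k^2}$ members $F$. There are at most $kLq^{k^2-n/3}$ other subspaces $U$, and each lies in fewer than $q^n$ subspaces $S$. So these account for at most $kLq^{2n/3+2k^2}$ members.

The four bounds add up to at most $Lq^{2n/3+3k^2}$. By \eqref{beta}, this is at most $q^{-n/3+4k^2}\beta M\leq q^{-8k^2}\beta M$.
\end{proof}

\begin{Lemma}\label{regular}
Suppose that $\delta=1$ and $F\in\cF$ is regular. Then $F$ owns at least $q^{ts}$ subspaces of dimension $s$. If $F$ has no core, then it owns more than $q^{ts}$.
\end{Lemma}

\begin{proof}
Let $\cJ$ consist of $F$ and all intersections of maximal kernels of $F$. By (R2), $\cJ\subseteq\cS$. Let $\cY$ be the set of $s$-subspaces that generate $F$. By Lemma \ref{cong} (ii), $\cY$ is non-empty.

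We first show that $F$ owns every $S\in\cY$. Otherwise $S\subseteq I=F\cap G$ for some $G\in\cF\setminus\{F\}$, and $\ell<\dim I\leq2\ell+1$. The family $\{J\cap G:J\in\cJ\}$ satisfies the hypotheses of Lemma \ref{cong} (ii). So there is an $\ell$-subspace $U\subseteq I$ such that every member of $\cJ[U]$ contains $I$. By (R1), $U$ lies in a maximal kernel of $F$. This kernel then contains $S$, a contradiction.

Let $S\in\cY$. By (R1) and (R3), each hyperplane $U$ of $S$ lies in a unique maximal kernel $B_U$ of $F$. We have $B_U\cap S=U$, and $U+\langle v\rangle\in\cY$ for all $v\in F\setminus B_U$. For an $i$-subspace $A\subseteq S$ with $i<s$, let $T_A$ be the intersection of the $B_U$ with $A\subseteq U$. Then $T_A\cap S=A$, so $\dim T_A\leq t+i$. Moreover, for every $v\in F\setminus T_A$, the $(i+1)$-subspace $A+\langle v\rangle$ lies in a member of $\cY$.

Choosing vectors one at a time, we find that the members of $\cY$ have at least
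\[
\prod_{i=0}^{s-1}(q^k-q^{t+i})=q^{ts}\prod_{i=0}^{s-1}(q^s-q^i)
\]
ordered bases in total. Hence $|\cY|\geq q^{ts}$.

Suppose that equality holds, and let $T$ be the subspace $T_A$ for $A=0$ and some $S\in\cY$. Then $\dim T=t$, so $F=T\oplus S$ and $B_U=T+U$ for every hyperplane $U$ of $S$. By (R2), all subspaces between $T$ and $F$ are kernels. Let $G\in\cF$ with $\dim(F\cap G)\geq s-1=\ell$. Along a maximal chain from $F$ down to $T$, the dimension of the intersection with $G$ drops by at most one at each step and never equals $\ell$. Hence $T\subseteq G$, and $T$ is a core of $F$.
\end{proof}

\subsection{The extremal families}

\begin{proof}[\textnormal{\textbf{Proof of Proposition \ref{key}}}]
(i) By Lemmas \ref{case1}--\ref{regular}, all but at most $0.01\beta M$ members of $\cR$ own at least $q^{ts}$ subspaces of dimension $s$. By \eqref{beta} and Lemma \ref{est} (iii), the number of members that do so is at most $q^{-ts}\beta\gs ns\leq1.01\beta M$.

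(ii) For $\delta\geq2$ this follows from Lemma \ref{case1}. Let $\delta=1$. By Lemma \ref{irregular}, at least $(1-q^{-8k^2})M$ members of $\cF$ are regular. Suppose that $E$ of the regular members have no core. Lemmas \ref{regular} and \ref{est} (iii) give
\[
q^{ts}(1-q^{-8k^2})M+E\leq\gs ns\leq(1+q^{-8k^2})q^{ts}M .
\]
Hence $E\leq2q^{-7k^2}M$, and (ii) follows.
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem \ref{main}}}]
A star is $\ell$-avoiding and has size $M$. So it suffices to assume $|\cF|\geq M$ and show that $\cF$ is contained in a star.

We first find a large connected subfamily. Choose one core for each member that has a core, and let $\cC_1,\cC_2,\ldots$ be the connected components of the family of these members. Let $\cY_i$ be the set of complements of the chosen cores in the members of $\cC_i$, and put $\alpha_i=\mu(\cY_i)$. These complements are owned, so $|\cY_i|=q^{ts}|\cC_i|$. By Proposition \ref{key} (ii) and Lemma \ref{est} (iii), $\sum_i\alpha_i\geq0.98$.

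Suppose that $S\in\cY_i$ and $S'\in\cY_j$ share an $(s-1)$-subspace $H$. Let $F$ and $F'$ be their owners, and let $T$ be the chosen core of $F$. Then $F'$ contains the hyperplane $T+H$ of $F$, so $i=j$. Thus the families $\partial_{s-1}\cY_i$ are pairwise disjoint, and Lemma \ref{expand} gives
\[
\sum_i\frac{2\alpha_i}{1+\alpha_i}\leq1 .
\]
Hence some $\alpha_i$ is at least $0.96$. By Lemma \ref{est} (iii), the corresponding component $\cC$ has at least $0.96M$ members. It is $t$-intersecting by Lemma \ref{conn} (i). By Theorem \ref{nontrivial} and Lemma \ref{est} (iv), its members contain a common $t$-subspace $T$.

Suppose for a contradiction that $\cR=\cF\setminus\cF[T]$ is non-empty. Let $\cW$ and $\cN$ be the families of subspaces of dimension $k-1$ and $k$, respectively, that contain $T$ and meet some member of $\cR$ in dimension at least $\ell$. Let $\omega$ and $\nu$ be their densities among the subspaces of the same dimension through $T$. In particular, $|\cN|=\nu M$. We bound $\nu$, $\omega$, $|\cF\cap\cN|$ and $|\cR|$ in turn.

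If some $G\in\cR$ met a member of $\cC$ in dimension at least $\ell$, then $G\in\cT(\cC)$ by Lemma \ref{conn} (i). As $T\not\subseteq G$, every member of $\cC$ would contain $T+X$ for a point $X$ of $G$ outside $T$. This would give $|\cC|\leq\gs k1\gs{n-t-1}{s-1}<M/2$. So $\cN\cap\cC=\emptyset$, and $\nu\leq0.04$.

Every $k$-subspace containing a member of $\cW$ belongs to $\cN$. Lemma \ref{expand} in $V/T$ therefore gives $\omega\leq0.52\nu$.

Every $F\in\cF\cap\cN$ meets some member of $\cR$ in dimension at least $\ell+1$. So all hyperplanes of $F$ through $T$ belong to $\cW$, and Lemma \ref{expand} gives $|\cF\cap\cN|\leq0.52\,\omega M$.

Finally, choose $U\in\gs V\ell$ uniformly, and then choose uniformly a $(k-1)$-subspace $W\supseteq T+U$. This is possible because $t+\ell\leq k-1$. By symmetry under the stabilizer of $T$, the subspace $W$ is uniform among the $(k-1)$-subspaces through $T$. If $U\in\partial_\ell\cR$, then $W\in\cW$. Hence $0<\mu(\partial_\ell\cR)\leq\omega$, and Proposition \ref{key} (i) gives $|\cR|\leq1.02\,\omega M$.

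Altogether,
\[
|\cF|\leq M-|\cN|+|\cF\cap\cN|+|\cR|\leq(1-\nu+1.54\,\omega)M\leq(1-0.19\nu)M .
\]
Since $\nu\geq\omega>0$, this contradicts $|\cF|\geq M$. So $\cF=\cF[T]$, which completes the proof.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{s4}

We again write $t=\ell+1$, $s=k-t$ and $\delta=s-\ell$. The construction is the analogue of one of Frankl \cite{Frankl83}. Take a collection of $(k+s)$-subspaces, called \emph{blocks}, any two of which meet in dimension less than $\ell$. Two $k$-subspaces of one block meet in dimension at least $k-s=t$. So the $k$-subspaces of the blocks form an $\ell$-avoiding family, with $\gs{k+s}s$ members for each block.

(i) The upper bound is Theorem \ref{main}. For $n=2k-1$, a single block gives $\gs{k+s}s>\gs{n-t}s$. Hence $n_0\geq2k$. Since $s\geq k/2$, this proves the lower bound when $s(s+1)/\delta\leq3k$.

Otherwise, put $m=\lceil s(s+1)/\delta\rceil-1\geq3k$ and $n=k+m$. Then $m-s\geq k+s$. By Delsarte \cite{Delsarte}, there are $q^{\ell(m-s)}$ matrices $A$ of size $(k+s)\times(m-s)$ whose pairwise differences have rank at least $k+s-\ell+1$. We use the row spaces of the matrices $(I\mid A)$ as blocks. The size of a star is
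\[
\gs{m+s}s=\gs{k+s}s\prod_{i=1}^s\frac{q^{m+i}-1}{q^{k+i}-1}<2q^{(m-k)s}\gs{k+s}s .
\]
Since $\ell(m-s)-(m-k)s=s(s+1)-\delta m\geq1$, the block family is larger than a star. Hence $n_0>k+m>k^2/(4\delta)$.

(ii) Put $a=2\ell+1-k$. By \eqref{small}, an $\ell$-avoiding family has size at most
\[
\gs n\ell\gs\ell a\Big/\gs ka=\gs n\ell\gs{k+s}{k}\Big/\gs{k+s}{\ell}.
\]
By a theorem of Blackburn and Etzion \cite{BE}, for fixed $q,k,\ell$ there is a collection of $(1-o(1))\gs n\ell/\gs{k+s}\ell$ subspaces of dimension $k+s$ covering each $\ell$-subspace at most once. Using these as blocks gives the matching lower bound.

For $k\leq2\ell$, this has order $q^{\ell n}$, while a star has order $q^{sn}$ with $s<\ell$. For $k=2\ell+1$, it is $(1-o(1))\gs ns$, and $\gs ns\geq q^{ts}\gs{n-t}s$. So \eqref{bound} fails for large $n$ in both cases. \qed

\appendix
\section{Technical estimates}\label{app}

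\begin{Lemma}\label{est}
With the notation fixed after Lemma \ref{cong}, the following hold.
\begin{itemize}
\item[\normalfont(i)] For $a\geq b\geq0$, we have $q^{b(a-b)}\leq\gs ab\leq\min\{4q^{b(a-b)},q^{ab}\}$. A space of dimension at most $k$ has at most $q^{k^2}$ subspaces.
\item[\normalfont(ii)] $M\geq q^{\delta n-sk}\gs n\ell$.
\item[\normalfont(iii)] $q^{ts}M\leq\gs ns\leq(1+q^{k+2-n})q^{ts}M$.
\item[\normalfont(iv)] $\gs{k+1}1\gs{n-t-1}{s-1}<M/2$.
\end{itemize}
\end{Lemma}

\begin{proof}
Part (i) follows from the product formula, from $\prod_{i\geq1}(1-2^{-i})>1/4$, and from counting spanning tuples. For (ii), use $M\geq q^{s(n-k)}$ and $\gs n\ell\leq q^{\ell n}$.

For (iii), exactly $q^{ts}M$ of the $s$-subspaces meet a given $t$-subspace trivially. The remaining ones have density at most $\gs t1\gs s1/\gs n1\leq q^{k+1-n}$.

For (iv), the left side equals $M\gs{k+1}1\gs s1/\gs{n-t}1\leq q^{2k+2-n}M$.
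\end{proof}

\begin{Lemma}\label{expand}
Let $\cA$ be a family of $j$-subspaces of $\mathbb F_q^a$ with density $\alpha$, where $0<j<a$. Let $\beta$ be the density of $\partial_{j-1}\cA$, or of the family of $(j+1)$-subspaces containing a member of $\cA$. Then
\[
\beta\geq\frac{2\alpha}{1+\alpha}\geq\alpha\qquad\text{and}\qquad\alpha\leq\frac{\beta(1+\beta)}2 .
\]
\end{Lemma}

\begin{proof}
By duality it suffices to treat $\partial_{j-1}\cA$. Consider the random walk that passes from a $j$-subspace to a uniform hyperplane of it, and then to a uniform $j$-subspace through that hyperplane. By the known spectrum of the Grassmann graph \cite[Theorem 9.3.3]{BCN}, its second largest eigenvalue is
\[
q\gs{j-1}1\gs{a-j}1\Big/\left(\gs j1\gs{a-j+1}1\right)<\frac1q\leq\frac12 .
\]
For a uniform $(j-1)$-subspace $U$, let $g(U)$ be the proportion of the $j$-subspaces through $U$ that belong to $\cA$. Then $\mathbb Eg=\alpha$ and $\mathbb Eg^2\leq\alpha^2+(\alpha-\alpha^2)/2$. Since $g$ is supported on $\partial_{j-1}\cA$, the Cauchy--Schwarz inequality gives $\alpha^2\leq\beta\alpha(1+\alpha)/2$. This yields the first assertion, and the second follows using $\alpha\leq\beta$.
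\end{proof}

\end{document}
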